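\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\PW}{\mathcal{PW}}
\newcommand{\sH}{\mathscr{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the higher rank spectral projector estimate]{A short proof of the endpoint spectral projector and Stein--Tomas estimates in higher rank}
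\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harris, Hou and Huang recently obtained the sharp $L^2\to L^p$ bounds for joint spectral projectors on compact locally symmetric spaces of noncompact type, together with the endpoint case of Mockenhaupt's restriction theorem. We give a short proof of both results that uses neither stationary phase nor analytic families of operators. It rests on an energy estimate for an ordinary differential equation and on Plancherel's formula. It also gives the Lorentz space refinement that those authors predicted.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spectral projector}
On a compact Riemannian manifold of dimension $n$, the projector onto the frequencies in $[t,t+1]$ has $L^2\to L^p$ norm $O(t^{\delta(n,p)})$, where
\[
\delta(n,p)=\max\Big\{\frac{n-1}{4}-\frac{n-1}{2p},\ \frac{n-1}{2}-\frac np\Big\},\qquad 2\le p\le\infty .
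\]
This is a theorem of Sogge \cite{Sog88}. On a locally symmetric space of rank $r$ one can localize the whole spectral parameter, and the exponent improves to
\[
\delta_p:=r\,\delta(n/r,p).
\]
The case $p=\infty$ is due to Sarnak \cite{Sar04}. Marshall \cite{Mar16} treated all $p$ for regular spectral parameters, but lost a factor $(\log t)^{1/2}$ at
\[
p_c=\frac{2(n+r)}{n-r},\qquad\text{where }\ \delta_{p_c}=\frac r{p_c}.
\]
Harris, Hou and Huang \cite{HHH26} removed this factor in noncompact type. The purpose of this paper is to give a simpler proof of their results.

Let $G$ be a connected noncompact simple Lie group with finite center, $K$ a maximal compact subgroup, and $S=G/K$, of dimension $n$ and rank $r$. Let $\Gamma\subset G$ be a cocompact lattice and $X=\Gamma\backslash S$. Fix a compact set $B^*\subset\fa^*$ of regular elements. (See Section \ref{sec:notation} for notation.)

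\begin{theorem}[\cite{HHH26}]\label{thm:eigen}
Let $t\ge1$ and $\lambda\in B^*$. Every Maass form $\psi$ on $X$ with spectral parameter $t\lambda$ satisfies
\[
\|\psi\|_{L^{p_c}(X)}\lesssim t^{r/p_c}\|\psi\|_{L^2(X)} .
\]
\end{theorem}

For $\nu\in\fa^*$, let $\bP^Q_\nu$ be the orthogonal projector onto the span of the Maass forms whose spectral parameter is within distance $Q$ of $\nu$, and put $\bP_\nu=\bP_\nu^1$. Theorem \ref{thm:eigen} is contained in the next statement.

\begin{theorem}[\cite{HHH26}]\label{thm:proj}
For $t\ge1$, $\lambda\in B^*$ and $2\le p\le\infty$,
\begin{equation}\label{eq:proj}
\|\bP_{t\lambda}\|_{L^2(X)\to L^p(X)}\lesssim t^{\delta_p}.
\end{equation}
This is sharp for each $p$: there is a constant $Q$ such that, for all large $t$ and all $\lambda\in B^*$, the norm $\|\bP^Q_{t\lambda}\|_{L^2\to L^p}$ is $\gtrsim t^{\delta_p}$, and so is $\|\bP_{\nu'}\|_{L^2\to L^p}$ for some $\nu'\in\fa^*$ with $\|\nu'-t\lambda\|\le Q$.
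\end{theorem}

The proof in \cite{HHH26} has three components. The first is an expansion of the spherical functions with symbol bounds in the spectral variable. It is derived from Marshall's normal form for the Iwasawa phase on a blow-up of $\fa$. The second is a cancellation estimate for dyadic sums of Fourier transforms of level sets of the Weyl discriminant. The third is Stein's interpolation theorem, applied to a family of operators built from the Abel transform.

None of these is needed here. We use only the \emph{size} of the spherical functions, which we bound in Section \ref{sec:spherical} by following a first order system along a ray. That bound gives a Nash-type inequality for the Harish-Chandra transform (Lemma \ref{lem:nash}). Applying the inequality twice to a convolution $g^**f$ gives a restriction estimate on $S$ (Proposition \ref{prop:restriction}), and all the upper bounds follow. Apart from textbook harmonic analysis, the only result we quote is the existence of Opdam's nonsymmetric hypergeometric function. It enters only through the differential equation that defines it.

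The two-step scheme of Proposition \ref{prop:restriction} is that of Bak and Seeger \cite{BS11}: a restricted weak type bound is fed back into an $L^2$ estimate to produce an off-diagonal gain. They in turn build on Tomas \cite{Tom75} and Bourgain \cite{Bou85}, and the final summation is in the style of Keel and Tao \cite{KT98}. It was suggested in \cite{HHH26} that combining the method of that paper with \cite{BS11} should allow $L^{p_c}$ to be replaced by $L^{p_c,2}$. Here the scheme replaces that method, and Remark \ref{rem:lorentz} confirms the prediction. The sources of Section \ref{sec:spherical} are discussed there.

\subsection{Fourier restriction}
Let $\fg=\fk+\fp$ be the Cartan decomposition, and let $\widehat f(\xi)=\int_\fp f(Y)e^{-i\langle\xi,Y\rangle}dY$. Mockenhaupt \cite{Moc91} proved an $L^q\to L^2$ restriction theorem for the regular $K$-orbits in $\fp$ when $1\le q<p_c'=\frac{2(n+r)}{n+3r}$. The endpoint is the second main result of \cite{HHH26}, where it has a separate interpolation argument. We obtain it from Proposition \ref{prop:restriction} by rescaling.

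\begin{theorem}[\cite{HHH26}]\label{thm:fourier}
Let $B\subset\fa$ be a compact set of regular elements. For $\Lambda\in B$ and $f\in C_c^\infty(\fp)$,
\[
\int_K|\widehat f(\Ad(k)\Lambda)|^2\,dk\lesssim_B\|f\|_{L^{p_c'}(\fp)}^2 .
\]
\end{theorem}

\section{Notation}\label{sec:notation}

Implied constants may depend on $G$, $X$, $B^*$ and the radius $R$ of a fixed ball. They never depend on $t$, on a spectral parameter, or on the functions being estimated. The facts recalled in this section can be found in \cite[Chapter IV]{Hel84}, \cite[Chapter III, \S1]{Hel94} and \cite{DKV79}.

\subsection{Lie groups and algebras}
Write $G=NAK$, with Lie algebras $\fn,\fa,\fk$, and define $A(x)\in\fa$ by $x\in Ne^{A(x)}K$. Since $\fn+\fk$ is orthogonal to $\fa$ for the Killing form, the differential of $x\mapsto A(x)$ at the identity is the orthogonal projection $\fg\to\fa$. Let $M$ be the centralizer of $\fa$ in $K$; then $A(mx)=A(x)$ for $m\in M$.

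Let $\Delta\supset\Delta^+$ be the restricted roots and the positive ones, with multiplicities $m_\alpha$, coroots $\alpha^\vee\in\fa$ and reflections $r_\alpha$. Let $W$ be the Weyl group, $\fa^+$ the positive chamber, and $\rho=\frac12\sum_{\Delta^+}m_\alpha\alpha$. The root system is irreducible because $G$ is simple. Put
\[
d=n-r=\sum_{\alpha\in\Delta^+}m_\alpha=\dim K/M,\qquad
\omega(H)=\prod_{\alpha\in\Delta^+}\alpha(H)^{m_\alpha},\qquad
\sigma(s)=\min_{\alpha\in\Delta}|\langle s,\alpha^\vee\rangle| ,
\]
for $H\in\fa$ and $s\in\fa^*$. Thus $s$ is regular exactly when $\sigma(s)>0$.

Let $D_R\subset S$ be the closed ball of radius $R$ about $o=eK$. We regard functions on $S$ as right $K$-invariant functions on $G$. In polar coordinates $ke^Ho$, the measure on $S$ is $J(H)\,dH\,dk$, where $dk$ has mass one and $J(H)=c\prod_{\Delta^+}\sinh^{m_\alpha}\alpha(H)$. In particular $J(H)\lesssim\omega(H)$ for $H\in\fa^+$ with $\|H\|\le R$.

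\subsection{Spherical functions and transforms}
For $s\in\fa_\BC^*$, the spherical function and the Harish-Chandra transform of a bi-$K$-invariant function $u$ are
\[
\varphi_s(x)=\int_Ke^{\langle\rho+is,A(kx)\rangle}dk,\qquad \sH u(s)=\int_Gu(x)\varphi_{-s}(x)\,dx .
\]
For real $s$ we have $|\varphi_s|\le1$. Let $\PW_R$ be the space of $W$-invariant entire functions on $\fa^*_\BC$ that are $O_N\big((1+\|s\|)^{-N}e^{R\|\Im s\|}\big)$ for every $N$. By the Paley--Wiener theorem, $\PW_R$ is the image under $\sH$ of the smooth bi-$K$-invariant functions supported in $D_R$.

Let $f,g,u$ be bounded functions on $S$ with compact support, with $u$ bi-$K$-invariant. For $s\in\fa^*$, the Helgason--Fourier transform is
\[
\cF_sf(k)=\int_Sf(x)e^{\langle\rho-is,A(kx)\rangle}dx,\qquad k\in K .
\]
Norms and inner products of $\cF_sf$ are taken in $L^2(K)$. We have $\cF_su\equiv\sH u(s)$ and
\begin{equation}\label{eq:plancherel}
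\cF_s(f*u)=\sH u(s)\,\cF_sf,\qquad \|f\|_2^2=\int_{\fa^*}\|\cF_sf\|^2\,d\pi(s).
\end{equation}
The Plancherel measure $d\pi$ has density $\lesssim(1+\|s\|)^d$ everywhere, and density $\gtrsim\sigma(s)^d$ where $\sigma(s)\ge1$.

With $g^*(x)=\overline{g(x^{-1})}$, the function $g^**f$ is bi-$K$-invariant. The identity $\varphi_{-s}(x^{-1}y)=\int_Ke^{\langle\rho+is,A(kx)\rangle}e^{\langle\rho-is,A(ky)\rangle}dk$ shows that
\begin{equation}\label{eq:pairing}
\sH(g^**f)(s)=\langle\cF_sf,\cF_sg\rangle .
\end{equation}
In particular $\|\cF_sf\|\le\|f\|_1$.

\subsection{Maass forms}
A Maass form with spectral parameter $\mu\in\fa^*_\BC/W$ is a function $\psi_\mu$ on $X$ with the same eigenvalues as $\varphi_\mu$ under all invariant differential operators. It satisfies $\psi_\mu*u=\sH u(\mu)\psi_\mu$. The space $L^2(X)$ has an orthonormal basis of Maass forms, and only finitely many of them have $\mu$ in a given bounded set. Their parameters satisfy $\|\Im\mu\|\le\|\rho\|$ and $\bar\mu\in W\mu$. The distance from $\mu$ to $\nu$ means $\min_w\|w\mu-\nu\|$.

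\section{Spherical function estimates}\label{sec:spherical}

\begin{theorem}\label{thm:spherical}
For all $s\in\fa^*$ and all $H\in\fa^+$ with $\|H\|\le R$,
\[
|\varphi_s(e^H)|\lesssim\prod_{\alpha\in\Delta^+}\big(1+\sigma(s)\,\alpha(H)\big)^{-m_\alpha/2}.
\]
\end{theorem}

For $s\in tB^*$ this is \cite[Theorem 1.3]{Mar16}, which was proved by degenerate stationary phase. Its analogue on $\fp$ is due to Clerc \cite{Cle87}. We start instead from the following existence theorem.

\begin{theorem}[{\cite[Theorem 3.15]{Opd95}}]\label{thm:opdam}
For each $s\in\fa^*$ there is an analytic function $\Phi_s$ on $\fa$ such that $\Phi_s(0)=1$, $\varphi_s(e^H)=|W|^{-1}\sum_{w\in W}\Phi_s(wH)$, and
\begin{equation}\label{eq:cherednik}
\partial_\xi\Phi_s(H)+\sum_{\alpha\in\Delta^+}m_\alpha\,\alpha(\xi)\,\frac{\Phi_s(H)-\Phi_s(r_\alpha H)}{1-e^{-2\alpha(H)}}=\langle\rho+is,\xi\rangle\,\Phi_s(H)
\end{equation}
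for all $\xi\in\fa$ and all regular $H$.
\end{theorem}

This is Opdam's function with parameter $is$, for the root system $2\Delta$ and the multiplicities $k_{2\alpha}=m_\alpha/2$. See \cite[\S\S2--3.1]{Sch08} for this normalization, and \cite[Part I, Chapter 5]{HS94} for the identification of its Weyl average with $\varphi_s$.

Energy estimates along rays for such systems go back to de Jeu \cite{dJ93}; see also \cite{Opd95,Sch08}. For the rational version of \eqref{eq:cherednik}, R\"osler and de Jeu \cite{RdJ02} used the oscillation of the off-diagonal terms to obtain decay in cones. Langen \cite{Lan26} and Chang, Li, Wen and Wu \cite{CLWW26} made that decay uniform up to the walls, by inductions over the faces of the chamber. We use the same oscillation. No induction is needed, because each root contributes a term of fixed sign to the logarithmic derivative of the energy, so the roots can be treated one at a time.

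\begin{proof}[Proof of Theorem \ref{thm:spherical}]
We may assume that $s$ is regular. For $0\le\tau\le1$, let $y(\tau)\in\BC^W$ be the vector with entries $y_w(\tau)=\Phi_s(\tau wH)$. It suffices to bound the Euclidean norm $\|y(1)\|$.

Apply \eqref{eq:cherednik} at the point $\tau wH$ with $\xi=wH$, and use that $a/(1-e^{-2\tau a})=1/(2\tau)+O(1)$ for bounded $a\ne0$. The result is
\begin{equation}\label{eq:ode}
y_w'=i\langle s,wH\rangle\,y_w-\frac1{2\tau}\sum_{\alpha\in\Delta^+}m_\alpha(y_w-y_{wr_\alpha})+O(\|y\|).
\end{equation}
We have written $wr_\alpha$ in place of $r_\alpha w$. This does not change the sum, since $r_\alpha w=wr_{w^{-1}\alpha}$ and $W$ preserves multiplicities. The error term is uniform in $s$.

The vector $y$ solves a homogeneous linear system on $(0,1]$ and $y(0)=(1,\dots,1)$, so it never vanishes. Put $v=y/\|y\|$ and $q_\alpha=\sum_wv_w\overline{v_{wr_\alpha}}$. Then $q_\alpha$ is real and $q_\alpha\le1$. From \eqref{eq:ode} we get
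\begin{equation}\label{eq:energy}
(\log\|y\|)'=-\sum_{\alpha\in\Delta^+}\frac{m_\alpha}2\cdot\frac{1-q_\alpha}{\tau}+O(1),
\qquad
v_w'=i\langle s,wH\rangle v_w+O(1/\tau).
\end{equation}

Fix $\alpha$, put $\tau_\alpha=1/(\sigma(s)\alpha(H))$, and suppose that $\tau_\alpha<1$. Each summand $z=v_w\overline{v_{wr_\alpha}}$ of $q_\alpha$ satisfies $|z|\le1$ and $z'=i\theta z+O(1/\tau)$, where
\[
\theta=\langle s,wH-wr_\alpha H\rangle=\alpha(H)\langle s,w\alpha^\vee\rangle,\qquad|\theta|\ge1/\tau_\alpha .
\]
One integration by parts gives
\[
\int_{\tau_\alpha}^1z\,\frac{d\tau}\tau=\frac1{i\theta}\int_{\tau_\alpha}^1\Big(\frac{z'}\tau+O(\tau^{-2})\Big)d\tau=O\Big(\frac1{|\theta|\tau_\alpha}\Big)=O(1).
\]
Since $1-q_\alpha\ge0$, we may discard the interval $(0,\tau_\alpha)$ and conclude that
\[
\int_0^1\frac{1-q_\alpha}\tau\,d\tau\ge\log\big(1+\sigma(s)\alpha(H)\big)-O(1).
\]
This inequality is trivial when $\tau_\alpha\ge1$, so it holds for every $\alpha$. Integrating the first equation in \eqref{eq:energy} over $[0,1]$ now proves the theorem.
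\end{proof}

\section{A restriction estimate on \texorpdfstring{$S$}{S}}\label{sec:restriction}

The first lemma is \cite[Proposition 6.1]{Cle87}. It is the only place where the simplicity of $G$ is used. We include a proof for completeness; the change of variables is the one used in \cite{Cle87,HHH26}.

\begin{lemma}\label{lem:volume}
For all $L>0$ we have $\Vol\{H\in\fa^+:\omega(H)\le L\}\lesssim L^{r/d}$.
\end{lemma}

\begin{proof}
By homogeneity we may take $L=1$. Number the simple roots $\alpha_1,\dots,\alpha_r$ in any order, and put $x_j=\alpha_j(H)$. It suffices to treat the region $0<x_1\le\dots\le x_r$. Let $V_j$ be the span of $\alpha_1,\dots,\alpha_j$, and let $d_j$ be the number of positive roots in $V_j$, counted with multiplicity.

A positive root in $V_j\setminus V_{j-1}$ is at least $x_j$ at $H$. The substitution $x_j=y_jy_{j+1}\cdots y_r$ therefore gives $\omega(H)\ge\prod_jy_j^{d_j}$. It has Jacobian $\prod_jy_j^{j-1}$, and $y_j\le1$ for $j<r$. Integrating first in $y_r$, we bound the volume by a multiple of
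\[
\prod_{j<r}\int_0^1y^{\,j-1-rd_j/d}\,dy .
\]

It remains to check that $d_j<jd/r$ for $0<j<r$. The quadratic form $\sum_{\Delta^+}m_\alpha\langle\alpha,\xi\rangle^2/\|\alpha\|^2$ on $\fa^*$ is $W$-invariant and has trace $d$. By irreducibility it equals $(d/r)\|\xi\|^2$. Its trace on $V_j$ is thus $jd/r$. The roots in $V_j$ contribute exactly $d_j$ to this trace. Some other root contributes a positive amount, since an irreducible root system is not contained in $V_j\cup V_j^\perp$.
\end{proof}

The next lemma is proved by the splitting familiar from Nash's inequality \cite{Nas58}.

\begin{lemma}\label{lem:nash}
If $u$ is bounded, bi-$K$-invariant and supported in $D_R$, then for all $s\in\fa^*$,
\[
\sigma(s)^{d/2}\,|\sH u(s)|\lesssim\|u\|_1^{r/n}\|u\|_2^{d/n}.
\]
\end{lemma}

\begin{proof}
By Theorem \ref{thm:spherical}, the left side is $\lesssim\int_{\fa^+}|u(e^H)|\,\omega(H)^{-1/2}J(H)\,dH$. The region $\omega>L$ contributes $\lesssim L^{-1/2}\|u\|_1$. By Cauchy--Schwarz, the bound $J\lesssim\omega$ and Lemma \ref{lem:volume}, the region $\omega\le L$ contributes $\lesssim L^{r/(2d)}\|u\|_2$. Choose $L$ so that $L^{n/(2d)}=\|u\|_1/\|u\|_2$.
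\end{proof}

We need a frequency cutoff that vanishes on the walls. Let $h\in\PW_\epsilon$ be the Euclidean Fourier transform of a nonnegative radial bump function on $\fa$, of integral one and supported in $\{\|H\|\le\epsilon\}$. Take $\epsilon\le1$ so small that $|h-1|\le\frac12$ on $B^*$ and on the unit ball of $\fa^*_\BC$. Put
\[
\beta(s)=h(s)\prod_{\alpha\in\Delta}\langle s,\alpha^\vee\rangle^d .
\]
Then $\beta\in\PW_\epsilon$, $|\beta|\gtrsim1$ on $B^*$, and $|\beta|\lesssim\sigma^{d/2}$ on $\fa^*$.

For $t\ge1$, define $b_t$ by $\sH b_t(s)=\beta(s/t)$. It is supported in $D_{1/t}$, and $\|b_t\|_2^2\lesssim t^n$ by \eqref{eq:plancherel}. Hence $\|b_t\|_1\lesssim1$ by Cauchy--Schwarz.

\begin{proposition}\label{prop:restriction}
If $f$ is bounded and supported in $D_R$, then for all $t\ge1$ and $s\in\fa^*$,
\[
|\beta(s/t)|\,\|\cF_sf\|\lesssim t^{-n/p_c}\|f\|_{p_c'}.
\]
\end{proposition}

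\begin{proof}
Write $p=p_c$. For bounded $f,g$ supported in $D_R$, set
\[
\cM(f,g)=t^{2n/p}\sup_{s\in\fa^*}|\beta(s/t)|^2\,|\langle\cF_sf,\cF_sg\rangle| .
\]
This is finite, symmetric, and subadditive in each argument. We must show that $\cM(f,f)\lesssim\|f\|_{p'}^2$.

The function $u=g^**f*b_t$ is bi-$K$-invariant and supported in $D_{2R+1}$. By \eqref{eq:pairing}, its transform is $\sH u(s)=\beta(s/t)\langle\cF_sf,\cF_sg\rangle$. Young's inequality and \eqref{eq:plancherel} give
\[
\|u\|_1\lesssim\|f\|_1\|g\|_1,\qquad
\|u\|_2^2\le\int_{\fa^*}|\beta(s/t)|^2\|\cF_sf\|^2\|\cF_sg\|^2d\pi(s)\le t^{-2n/p}\cM(f,f)\,\|g\|_2^2 .
\]
Now apply Lemma \ref{lem:nash} to $u$, and use $|\beta(s/t)|\lesssim t^{-d/2}\sigma(s)^{d/2}$. The powers of $t$ cancel, because $d/2+d/p=2n/p$. We obtain
\begin{equation}\label{eq:key}
\cM(f,g)\lesssim\big(\|f\|_1\|g\|_1\big)^{r/n}\big(\cM(f,f)^{1/2}\|g\|_2\big)^{d/n}.
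\end{equation}

Suppose that $|f|\le1_E$ and $|g|\le1_F$. Taking $g=f$ in \eqref{eq:key} gives $\cM(f,f)^{n+r}\lesssim|E|^{n+3r}$, that is, $\cM(f,f)\lesssim|E|^{2/p'}$. Substituting this back into \eqref{eq:key} gives
\begin{equation}\label{eq:gain}
\cM(f,g)\lesssim|E|^{\frac rn+\frac d{np'}}|F|^{\frac rn+\frac d{2n}}=|E|^{\frac{1+\eta}{p'}}|F|^{\frac{1-\eta}{p'}},\qquad\eta=\frac{rd}{n(n+3r)}\in(0,1).
\end{equation}

For general $f$ and $j\in\mathbb Z$, put $E_j=\{|f|>2^j\}$, $f_j=f1_{E_j\setminus E_{j+1}}$ and $a_j=2^j|E_j|^{1/p'}$. Then $|f_j|\le2^{j+1}1_{E_j}$. For $j\ge l$, \eqref{eq:gain} yields
\[
\cM(f_j,f_l)\lesssim2^{-\eta(j-l)}a_j^{1+\eta}a_l^{1-\eta}\le2^{-\eta(j-l)}(a_j^2+a_l^2).
\]
Since $f=\sum_jf_j$ in $L^1$ and $p'\le2$, we conclude that
\begin{equation}\label{eq:sum}
\cM(f,f)\le2\sum_{j\ge l}\cM(f_j,f_l)\lesssim\sum_ja_j^2\le\Big(\sum_ja_j^{p'}\Big)^{2/p'}\lesssim\|f\|_{p'}^2 .
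\end{equation}
This is the required bound.
\end{proof}

\section{Spectral projector}

In this section we prove Theorem \ref{thm:proj}. Write $\nu=t\lambda$. For bounded $t$, the range of $\bP_\nu$ lies in a fixed finite dimensional space of smooth functions, and \eqref{eq:proj} is trivial. So we assume that $t$ is large.

\subsection{Smoothing the projector}
As in \cite{Mar16,HHH26}, we replace $\bP_\nu$ by a convolution operator. Define $\kappa$ by
\[
\sH\kappa(s)=\beta(s/t)\sum_{w\in W}h(ws-\nu),
\]
so that $\kappa$ is supported in $D_{2\epsilon}$. Let $Tf=f*\kappa$ for functions $f$ on $X$. For $s\in\fa^*_\BC$ we have
\begin{align}
|\sH\kappa(s)|&\lesssim\max_{w\in W}\,(1+\|ws-\nu\|)^{-1}&&\text{if }\|\Im s\|\le\|\rho\|,\label{eq:upper}\\
|\sH\kappa(s)|&\gtrsim1&&\text{if }\|s-\nu\|\le1.\label{eq:lower}
\end{align}
The first bound holds because $h,\beta\in\PW_\epsilon$. For the second, note that $\beta(s/t)=\beta(\lambda)+O(1/t)$ and $|h(s-\nu)|\ge\frac12$. The terms with $w\ne1$ are $O(1/t)$, because $\lambda$ is regular.

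\subsection{The upper bound}\label{sec:upper}
We claim that for bounded $f$ supported in $D_R$ and $2\le p\le\infty$,
\begin{equation}\label{eq:local}
\|f*\kappa\|_{L^2(S)}\lesssim t^{\delta_p}\|f\|_{p'} .
\end{equation}
For $p=2$ this follows from \eqref{eq:plancherel} and \eqref{eq:upper}. Next, \eqref{eq:plancherel} and the rapid decay of $h$ give
\[
\|f*\kappa\|_2^2=\int_{\fa^*}|\sH\kappa(s)|^2\|\cF_sf\|^2d\pi(s)\lesssim t^d\sup_{s\in\fa^*}|\beta(s/t)|^2\|\cF_sf\|^2 .
\]
The bound $\|\cF_sf\|\le\|f\|_1$ now gives the case $p=\infty$. Proposition \ref{prop:restriction} gives the case $p=p_c$, since $d/2-n/p_c=\delta_{p_c}$. The other cases follow by Riesz--Thorin.

Choose a measurable fundamental domain $\Omega\subset D_R$ for $\Gamma$. Given a bounded function $f$ on $X$, let $f_0$ be its lift to $S$ multiplied by $1_\Omega$. Then $Tf$ is the sum of the translates of $f_0*\kappa$ under the image of $\Gamma$ in the isometry group of $S$. These translates have bounded overlap. Hence
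\begin{equation}\label{eq:T}
\|Tf\|_{L^2(X)}\lesssim\|f_0*\kappa\|_{L^2(S)}\lesssim t^{\delta_p}\|f\|_{L^{p'}(X)} .
\end{equation}
Expanding $f$ in Maass forms and using \eqref{eq:lower}, we see that $\|\bP_\nu f\|_2\lesssim\|Tf\|_2$. So $\|\bP_\nu\|_{L^{p'}\to L^2}\lesssim t^{\delta_p}$, which is the dual form of \eqref{eq:proj}. This also proves Theorem \ref{thm:eigen}.

\subsection{Sharpness}
By \eqref{eq:upper} we have $\|T\|_{L^2\to L^2}\lesssim1$ and $\|T(1-\bP^Q_\nu)\|_{L^2\to L^2}\lesssim1/Q$. Writing $T^2=T^2\bP^Q_\nu+T(1-\bP^Q_\nu)T$ and using \eqref{eq:T}, we get
\[
\|T^2\|_{L^{p'}\to L^2}\lesssim\|\bP^Q_\nu\|_{L^{p'}\to L^2}+Q^{-1}t^{\delta_p}.
\]
The lower bound for $\bP_\nu^Q$, with $Q$ a large constant, will therefore follow from
\begin{equation}\label{eq:T2}
\|T^2\|_{L^{p'}\to L^2}\gtrsim t^{\delta_p}.
\end{equation}
The statement about $\bP_{\nu'}$ is then a consequence. Indeed, a parameter $\mu$ within distance $Q$ of $\nu$ has regular real part when $t$ is large, so it is real because $\bar\mu\in W\mu$. Such parameters are covered by $O_Q(1)$ unit balls with real centers.

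We prove \eqref{eq:T2} with the usual point mass and Knapp examples, as in \cite{Mar16,HHH26}. After conjugating $\Gamma$ and decreasing $\epsilon$, we may assume that $D_{5\epsilon}$ embeds in $X$. Let $\vartheta$ be $1$ or $t^{-1/2}$, let $c>0$ be a small constant, and put
\[
U=\Big\{e^Ye^Ho:\ Y\in\fn,\ H\in\fa,\ \|Y\|\le\frac c{t\vartheta},\ \|H\|\le\frac c{t\vartheta^2}\Big\}\subset D_\epsilon .
\]
Then $|U|\asymp(t\vartheta)^{-d}(t\vartheta^2)^{-r}$. Define $f(e^Ye^Ho)=e^{i\langle\nu,H\rangle}$ on $U$, and $f=0$ elsewhere.

For $Z\in\fk$ let $\Psi(Z,Y,H)=A(e^Ze^Ye^H)-H$. This smooth function vanishes when $Z=0$ and when $(Y,H)=0$. Also $\Psi(Z,0,H)=A(\exp\Ad(e^{-H})Z)$ vanishes to second order at $Z=0$, because $\Ad(e^{-H})Z$ is orthogonal to $\fa$. So for $\|Z\|\le\vartheta$ and $e^Ye^Ho\in U$,
\[
\|\Psi\|\lesssim\|Z\|\|Y\|+\|Z\|^2\|H\|\lesssim c/t .
\]
If $k\in Me^Z$ and $\|s-\nu\|\le1$, the phase in the integral defining $\cF_sf(k)$ is $\langle\nu-s,H\rangle-\langle s,\Psi\rangle=O(c)$. For small $c$ it follows that $|\cF_sf(k)|\gtrsim|U|$. These $k$ fill a set of measure $\gtrsim\vartheta^d$, and these $s$ fill a set of Plancherel measure $\gtrsim t^d$. By \eqref{eq:plancherel} and \eqref{eq:lower},
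\[
\|T^2f\|_{L^2(X)}=\|f*\kappa*\kappa\|_{L^2(S)}\gtrsim(t\vartheta)^{d/2}|U|=(t\vartheta)^{d/2}|U|^{1/p}\,\|f\|_{p'} .
\]
The factor in front of $\|f\|_{p'}$ is $\asymp t^{d/2-n/p}$ for $\vartheta=1$, and $\asymp t^{d/4-d/(2p)}$ for $\vartheta=t^{-1/2}$. The larger of the two exponents is $\delta_p$. This proves \eqref{eq:T2}, and with it Theorem \ref{thm:proj}.

\subsection{Semisimple groups}
Suppose that $S=S_1\times\dots\times S_m$, where $S_j$ is irreducible of noncompact type, with dimension $n_j$ and rank $r_j$. Take $\kappa$ to be the tensor product of the kernels of the factors. Since $p'\le2$, Minkowski's inequality allows us to apply \eqref{eq:local} in one variable at a time. The rest of Section \ref{sec:upper} is unchanged. It gives \eqref{eq:proj} with exponent $\sum_jr_j\delta(n_j/r_j,p)$, as in \cite[\S5.4]{HHH26}.

\section{Fourier restriction}\label{sec:fourier}

We pass from $S$ to its tangent space by a limiting argument of the kind used by H\"ormander \cite{Hor73}.

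\begin{proof}[Proof of Theorem \ref{thm:fourier}]
Identify $\fa$ with $\fa^*$ by the Killing form, and take $B^*=B$. Normalize $dY$ so that $Y\mapsto e^Yo$ has Jacobian $1$ at the origin. Put $f_t(e^Yo)=f(tY)$ for $Y\in\fp$. For large $t$ this function is supported in $D_1$.

As $t\to\infty$, the vector $tA(ke^{Y/t})=tA(e^{\Ad(k)Y/t})$ tends to the orthogonal projection of $\Ad(k)Y$ onto $\fa$, uniformly for $k\in K$ and bounded $Y$. Consequently
\[
t^n\cF_{t\Lambda}f_t(k)\to\widehat f(\Ad(k^{-1})\Lambda)\ \text{ uniformly in }k,\qquad t^{n/p_c'}\|f_t\|_{p_c'}\to\|f\|_{p_c'} .
\]
Proposition \ref{prop:restriction}, with $R=1$ and $s=t\Lambda$, gives $\|t^n\cF_{t\Lambda}f_t\|\lesssim t^{n/p_c'}\|f_t\|_{p_c'}$. Let $t\to\infty$.
\end{proof}

\begin{remark}\label{rem:lorentz}
The sum $\sum_ja_j^2$ in \eqref{eq:sum} is comparable to the square of the Lorentz norm $\|f\|_{L^{p_c',2}}$. So Proposition \ref{prop:restriction} holds with this norm on the right. The passages from $f$ to $f_0$ and to $f_t$ affect the distribution function only by a bounded factor and, in the second case, the factor $t^{-n}$. Hence Theorem \ref{thm:fourier} holds with $L^{p_c',2}$ in place of $L^{p_c'}$. Likewise, by duality,
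\[
\|\bP_{t\lambda}\|_{L^2(X)\to L^{p_c,2}(X)}\lesssim t^{r/p_c}.
\]
\end{remark}

\end{document}
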